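\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\init}{\textnormal{in}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Collisional heating for the Landau equation]{The Landau equation: Collisional heating and the $t^{2/3}$ law for bounded deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study homoenergetic solutions of the Landau--Coulomb equation driven by a linear force, such as epicyclic motion in a Keplerian shear or a periodic compression of a plasma. If the velocity deformation stays bounded and is persistently non-conformal, we prove that every solution heats up, with $\theta^{3/2}/\rho$ comparable to $t$. The constants do not depend on the initial datum. For periodic deformations of small amplitude we obtain the exact leading constant, which is the classical rate of magnetic pumping. The data are of arbitrary size and need not be close to a Maxwellian.
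\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Landau equation governs the density $f(t,x,v)\ge0$ of charged or gravitating particles whose velocities change through many weak encounters. We consider it for $x,v\in\R^3$, with an external force that is linear in position and velocity:
\begin{equation}\label{eq:L}
\partial_tf+v\cdot\nabla_xf+\big(A(t)x+B(t)v\big)\cdot\nabla_vf=Q(f).
\end{equation}
The matrix $B$ is antisymmetric and represents a Lorentz or Coriolis force. The collision operator is the one for Coulomb interaction,
\begin{equation}\label{eq:Q}
Q(f)=\operatorname{div}_v\int_{\R^3}\Phi(v-v_*)\big(f_*\nabla f-f\,\nabla f_*\big)\,dv_*,
\qquad \Phi(z)=\frac{|z|^2I-z\otimes z}{|z|^3},
\end{equation}
where a star denotes evaluation at $v_*$.

Without force and without dependence on $x$, solutions are globally smooth \cite{GS} and relax to a Maxwellian \cite{CDH}. A linear force can remove all equilibria even when it does not accelerate individual particles in the long run. It distorts the velocity distribution, collisions act against the distortion, and the gas heats up. Two instances were identified in the 1950s. Spitzer and Schwarzschild \cite{SS} predicted that encounters between bodies on epicyclic orbits make the velocity dispersion grow like $t^{1/3}$; their model is linear, with prescribed scatterers. The self-interacting version is the viscous stirring of planetesimals \cite{HPB,SW}. Berger et al.\ \cite{Berger} computed the heating of a periodically compressed plasma, known as magnetic pumping. These nonlinear calculations prescribe the shape of the distribution or close the moment equations by hand. To our knowledge, neither prediction has been derived from the nonlinear equation.

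We prove both for homoenergetic solutions, that is, solutions of the form
\begin{equation}\label{eq:ansatz}
f(t,x,v)=g\big(t,v-U(t)x\big),\qquad U'+U^2=A+BU .
\end{equation}
We assume that $U$ is defined for all $t\ge0$ and that $L:=U-B$ is continuous. Then $g$ solves
\begin{equation}\label{eq:g}
\partial_tg=Q(g)+L(t)w\cdot\nabla_wg .
\end{equation}
Its density, temperature and entropy per particle are
$$
\rho=\int g\,dw,\qquad \theta=\frac1{3\rho}\int|w-\bar w|^2g\,dw,\qquad S=-\frac1\rho\int g\log g\,dw,
$$
where $\bar w$ is the mean velocity. Let $P$ solve $P'=-LP$ with $\det P(0)>0$. The shape of the deformation is described by the metric
\begin{equation}\label{eq:G}
G(t):=\frac{P(t)^{\mathsf T}P(t)}{(\det P(t))^{2/3}},\qquad \det G(t)=1 .
\end{equation}
We assume that $G$ is bounded and keeps moving: there are $\Lambda\ge1$, $T>0$ and an amplitude $0<\eps\le1$ such that, for all $s,t\ge0$,
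\begin{equation}\label{cond:G}
\begin{gathered}
\Lambda^{-1}I\le G(t)\le\Lambda I,\qquad |G(t)-I|\le\Lambda\eps,\qquad |G(t)-G(s)|\le\Lambda\eps|t-s|,\\
\max_{t_1,t_2\in[t,t+T]}|G(t_1)-G(t_2)|\ge\eps/\Lambda .
\end{gathered}
\end{equation}
This is not a smallness condition. Every non-constant periodic $G$ satisfies it with $\eps=1$. Our first result concerns entropy solutions in the sense of Definition \ref{def:sol}, a class that contains the smooth, rapidly decaying solutions.

\begin{theorem}[Collisional heating]\label{thm:main}
Assume \eqref{cond:G}. There are constants $c,C>0$, depending only on $\Lambda$ and $T$, with the following property. For every entropy solution $g$ of \eqref{eq:g} there is a time $t_0$ such that
\begin{equation}\label{eq:law}
c\,\eps^2t\ \le\ \frac{e^{S(t)}}{(2\pi e)^{3/2}}\ \le\ \frac{\theta(t)^{3/2}}{\rho(t)}\ \le\ C\eps^2t\qquad\text{for all }t\ge t_0 .
\end{equation}
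A global entropy solution exists for every nonzero Schwartz datum $g_\init\ge0$ that is bounded above by a Maxwellian.
\end{theorem}

Thus $\theta\asymp(\rho t)^{2/3}$ and $S=\log t+O(1)$. The second result identifies the constant when the amplitude is small.

\begin{theorem}[Sharp heating rate]\label{thm:sharp}
Let $H(t)\not\equiv0$ be a $C^1$, $T$-periodic family of symmetric traceless matrices with mean zero, and set
$$
\alpha:=\frac{2}{5\sqrt\pi}\cdot\frac1T\int_0^T\tr\big(H(t)^2\big)\,dt .
$$
For every $\delta>0$ there is $\eps_\delta>0$ such that the following holds. If $G(t)=\exp(\eps H(t))$ with $0<\eps\le\eps_\delta$, then every entropy solution of \eqref{eq:g} satisfies, for all sufficiently large $t$,
\begin{equation}\label{eq:sharp}
(1-\delta)\,\alpha\eps^2t\ \le\ \frac{e^{S(t)}}{(2\pi e)^{3/2}}\ \le\ \frac{\theta(t)^{3/2}}{\rho(t)}\ \le\ (1+\delta)\,\alpha\eps^2t .
\end{equation}
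\end{theorem}

We add a few comments.

\textbf{Initial data.} Only $t_0$ depends on the datum. Neither $c,C$ nor the threshold $\eps_\delta$ does, and the proofs use no moment beyond the energy. Like all homoenergetic solutions, $f$ has infinite total mass in $x$.

\textbf{The main results.} If $G$ is constant, then $\theta^{3/2}/\rho$ is conserved. For periodic $G$, Theorem \ref{thm:main} therefore gives a dichotomy: either there is no heating at all, or every solution follows the $t^{2/3}$ law. The logarithm of the ratio of the two middle terms in \eqref{eq:law} is the relative entropy of $g/\rho$ with respect to its Maxwellian. It is eventually bounded by a constant independent of the datum. In Theorem \ref{thm:sharp} it is eventually $O(\delta)$, which justifies the Gaussian closure at small amplitude. We do not prove that $\theta^{3/2}/(\rho t)$ has a limit for fixed $\eps$, nor that $g$ approaches a self-similar profile.

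The difficulty is that a hot Coulomb gas collides rarely, so the deformation dominates and the distribution has no reason to follow the local Maxwellian. The known coercivity estimates for the entropy dissipation depend on the entropy of the rescaled distribution, which is one of the quantities we need to bound. We use instead the law of the relative velocity $z$ of two particles. Small dissipation at time $t$ makes this law almost invariant under the rotations of the metric $G(t)$. Two non-proportional metrics have no common invariant probability measure away from $z=0$. Proposition \ref{prop:shell} is a quantitative form of this fact, valid at all scales, and it yields a lower bound on the dissipation without any assumption on the shape of $g$.

\textbf{Comparison with earlier work.} Homoenergetic flows go back to Galkin \cite{Galkin} and Truesdell \cite{Truesdell}, and their existence theory for the Boltzmann equation to Cercignani \cite{Cercignani}. Long-time results are available for Maxwell molecules \cite{JNV1,BNV,DL} and for hard potentials \cite{Kepka}. For soft potentials with a dominant deformation, the descriptions in \cite{JNV3,MNV} are formal; see also \cite{NV} for strong shear. Caja-Lopez, Gualdani and Nota \cite{CGN} proved global well-posedness of \eqref{eq:g} in the force-free case $L=L_0(I+tL_0)^{-1}$, and discussed its asymptotic regimes heuristically. Exact Maxwellian solutions in time-dependent isotropic traps, for which no heating occurs, are found in \cite{GMRT}.

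Several of our tools are borrowed. The removal of the isotropic part of the deformation in Section \ref{sec:flow} is Nikol'skii's transformation \cite{Nikolskii}, carried out for the Landau equation in \cite[Section 4]{CGN}. Our existence proof is a time-discrete version of the Fisher information estimate of \cite[Proposition 3.1]{CGN}, and rests on \cite{GS}. The rotation vector fields of Lemma \ref{lem:ibp} are those used in \cite{GS}. Lemma \ref{lem:fisher} follows the multiplier method of Desvillettes and Villani \cite{DV,Des}; bounds on the anisotropy in terms of the dissipation appear in \cite{CDH}. What changes in that lemma is that no entropy bound is assumed.

\textbf{Structure of the paper.} Section \ref{sec:flow} rewrites \eqref{eq:g} as a homogeneous Landau equation in a moving metric and constructs solutions. Theorem \ref{thm:main} is proved in Section \ref{sec:heating} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{sec:examples} treats the shearing sheet, magnetic pumping and plasma oscillations.

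\textbf{Notation.} Matrices carry the Frobenius norm. We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $|z|_G^2=z\cdot Gz$. For a probability density $F$ we set
$$
z=\xi-\xi_*,\qquad \tn=\nabla_\xi-\nabla_{\xi_*},\qquad \E_F[\psi]=\iint\psi(\xi,\xi_*)\,FF_*\,d\xi\,d\xi_* .
$$
If $\sqrt F\in H^1_{\rm loc}$, we put $\sigma=\nabla F/F$ on $\{F>0\}$ and $\sigma=0$ elsewhere.

\section{The homoenergetic flow in co-moving variables}\label{sec:flow}

Inserting $f=g(t,w)$, $w=v-Ux$, into \eqref{eq:L} gives
$$
\partial_tg-(U-B)w\cdot\nabla g+(A+BU-U'-U^2)x\cdot\nabla g=Q(g),
$$
which is \eqref{eq:g} when $U$ solves the Riccati equation in \eqref{eq:ansatz}. Both $\rho$ and $\det P$ solve $y'=-(\tr L)y$. Multiplying $P$ by a constant does not change $G$, so we may assume $\det P=\rho$. Then
$$
F(t,\xi):=g\big(t,P(t)\xi\big)
$$
is a probability density. Since $P^{\mathsf T}P=\rho^{2/3}G$, we have
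$$
(\det P)\,P^{-1}\Phi(Pz)P^{-\mathsf T}=\Phi_G(z):=\frac{|z|_G^2\,G^{-1}-z\otimes z}{|z|_G^3},
$$
and \eqref{eq:g} becomes
\begin{equation}\label{eq:F}
\partial_tF=\operatorname{div}\int\Phi_{G(t)}(z)\,(\sigma-\sigma_*)\,FF_*\,d\xi_* .
\end{equation}
The density has disappeared from the equation; this is special to the Coulomb exponent. The matrix $\Phi_G(z)$ is symmetric, nonnegative, and satisfies
\begin{equation}\label{eq:null}
\Phi_G(z)\,Gz=0,\qquad |\Phi_G(z)|\le C_\Lambda|z|^{-1}.
\end{equation}
The entropy and its dissipation are
$$
S(F)=-\int F\log F,\qquad
D_G(F)=\frac12\E_F\big[\Phi_G(\sigma-\sigma_*)\cdot(\sigma-\sigma_*)\big]=2\iint\big|\Phi_G^{1/2}\,\tn\sqrt{FF_*}\big|^2 .
$$
The volume-preserving substitution $\xi\mapsto G^{1/2}\xi$ turns $\Phi_G$ and $D_G$ into $\Phi$ and $D_I$. Under dilations,
\begin{equation}\label{eq:scaling}
D_G\big(r^3F(r\,\cdot)\big)=r^3D_G(F),\qquad S\big(r^3F(r\,\cdot)\big)=S(F)-3\log r .
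\end{equation}
Along a solution we write $S(t)=S(F(t))$, $D(t)=D_{G(t)}(F(t))$ and $\E_t=\E_{F(t)}$. This $S(t)$ agrees with the one in the introduction.

\begin{definition}\label{def:sol}
We call $g$ an entropy solution if $F(t)$, $t\ge0$, is a weakly continuous family of probability densities with finite entropy and locally bounded energy, $\langle\xi\rangle^{-3/2}\nabla\sqrt{F(t)}\in L^2$ for a.e.\ $t$, and, for all $0\le t_1<t_2$ and $\varphi\in C_c^\infty(\R^3)$,
\begin{gather}
S(t_2)\ge S(t_1)+\int_{t_1}^{t_2}D(t)\,dt,\label{eq:entropy}\\
\int\varphi\,\big(F(t_2)-F(t_1)\big)\,d\xi=-\frac12\int_{t_1}^{t_2}\E_t\big[\Phi_{G}(\sigma-\sigma_*)\cdot(\nabla\varphi-\nabla\varphi_*)\big]\,dt .\label{eq:weak}
\end{gather}
\end{definition}

These are Villani's H-solutions \cite{Villani}, with the entropy inequality required between any two times. The weighted $H^1$ condition is the regularity that the dissipation provides \cite[Theorem 1]{Des}. If $\varphi$ has a bounded Hessian, the integrand in \eqref{eq:weak} is at most $C|z|^{1/2}|\Phi_G^{1/2}(\sigma-\sigma_*)|$. By truncation and dominated convergence, \eqref{eq:weak} therefore extends to all such $\varphi\in C^2$. In particular the mean of $F$ is conserved, and after a translation we take it to be zero. Then
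\begin{equation}\label{eq:theta}
\frac{\theta^{3/2}}{\rho}=\Big(\frac13\int|\xi|_{G(t)}^2F\,d\xi\Big)^{3/2}.
\end{equation}

The following compactness statement is used twice.

\begin{lemma}\label{lem:compact}
Let $F_j$ be probability densities for which $\int|\xi|^2F_j+\int\langle\xi\rangle^{-3}|\nabla\sqrt{F_j}|^2$ is bounded, and let $G_j\to G$. Along a subsequence, $\sqrt{F_j}\to\sqrt F$ strongly in $L^2$ and weakly in $H^1_{\rm loc}$, and
$$
S(F_j)\to S(F),\qquad D_G(F)\le\liminf D_{G_j}(F_j).
$$
\end{lemma}

\begin{proof}
The convergence of $\sqrt{F_j}$ follows from Rellich's theorem and tightness. Sobolev's inequality bounds $\int\langle\xi\rangle^{-9}F_j^3$. By H\"older's inequality and the energy bound, $\int F_j^{15/11}$ and $\int F_j^{3/4}$ are bounded. Hence $F_j\to F$ in $L^{4/5}$ and in $L^{5/4}$, and the entropies converge because $|a\log a|\le C(a^{4/5}+a^{5/4})$. Finally, $\Phi_{G_j}^{1/2}\tn\sqrt{F_jF_{j*}}$ converges weakly in $L^2$ on compact subsets of $\{z\neq0\}$.
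\end{proof}

\begin{proposition}[Existence]\label{prop:exist}
Let $F_\init$ be a Schwartz probability density bounded above by a Maxwellian. Then \eqref{eq:F} has a global entropy solution with datum $F_\init$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.2]{GS}, a datum bounded by a Maxwellian launches a global classical solution of $\partial_tF=Q(F)$. For positive times this solution is positive, Schwartz and bounded by a Maxwellian, and its Fisher information is non-increasing.

Set $G^k(t)=G(i/k)$ on $[i/k,(i+1)/k)$. Applying this theorem on each interval, in the variable $(G^k)^{1/2}\xi$, we obtain a solution $F^k$ of \eqref{eq:F} with metric $G^k$. It satisfies \eqref{eq:entropy} and \eqref{eq:weak}. The quantities
$$
\int|\xi|^2_{G^k}F^k,\qquad \int(G^k)^{-1}\nabla\sqrt{F^k}\cdot\nabla\sqrt{F^k}
$$
do not increase within an interval. At each endpoint they are multiplied by at most $1+C/k$, because $G$ is locally Lipschitz. So on bounded time intervals the energy, the Fisher information, the entropy and the integral of $D$ are bounded uniformly in $k$. By \eqref{eq:weak}, the functions $t\mapsto\int\varphi F^k$ are equicontinuous. Lemma \ref{lem:compact} and the Arzel\`a--Ascoli theorem give a subsequence such that, for every $t$, $\sqrt{F^k(t)}\to\sqrt{F(t)}$ strongly in $L^2$ and weakly in $H^1$.

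Inequality \eqref{eq:entropy} passes to the limit by Lemma \ref{lem:compact} and Fatou's lemma. In \eqref{eq:weak}, the factor $\Phi_{G^k}(\nabla\varphi-\nabla\varphi_*)$ is bounded and converges pointwise. The factor $(\sigma-\sigma_*)FF_*=2\sqrt{FF_*}\,\tn\sqrt{FF_*}$ is the product of a strongly and a weakly convergent sequence in $L^2(\R^6)$, both bounded locally uniformly in time. Thus \eqref{eq:weak} also passes to the limit.
\end{proof}

\section{Heating for bounded deformations}\label{sec:heating}

Throughout this section $F$ is an entropy solution and \eqref{cond:G} holds. Constants depend only on $\Lambda$ and $T$, unless a subscript indicates more. Define
$$
r(t)^2=\frac13\int|\xi|^2F\,d\xi,\qquad Y(t)=r(t)^3,\qquad Z(t)=\frac{e^{S(t)}}{(2\pi e)^{3/2}} .
$$
Gaussians maximize the entropy at fixed energy, so $Z\le Y$ and $Z\le\theta^{3/2}/\rho$. By \eqref{eq:theta}, $\theta^{3/2}/\rho\le\Lambda^{3/2}Y$. We cut time into windows $J_n=[nT,(n+1)T]$, write $r_n,Y_n,Z_n$ for the values at $t=nT$, and set
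$$
d_n=\int_{J_n}D(t)\,dt,\qquad k_n=\frac{d_nY_n}{\eps^2}.
$$
Inequality \eqref{eq:entropy} says that $Z$ is non-decreasing and
\begin{equation}\label{eq:Zn}
Z_{n+1}\ge Z_ne^{d_n}.
\end{equation}

\subsection{A priori estimates}

The first lemma bounds the speed of the solution by its dissipation.

\begin{lemma}[Variation over a window]\label{lem:speed}
Let $s,t\in J_n$.
\begin{enumerate}
\item With $W(t)=\E_t[\Phi_G(I-G)z\cdot(I-G)z]$, we have
\begin{equation}\label{eq:Yprime}
|Y'|\le r\sqrt{DW/2}\quad\text{a.e.},\qquad\text{and}\qquad \big|\sqrt{Y(t)}-\sqrt{Y_n}\big|\le C_1\eps\sqrt{d_n}.
\end{equation}
\item If $p(z)$ is bounded together with its first two derivatives, then
\begin{equation}\label{eq:slow}
\big|\E_t[p]-\E_s[p]\big|\le C\big(\|\nabla p\|_\infty\|\nabla^2p\|_\infty\,d_n\big)^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\varphi=|\xi|^2$ in \eqref{eq:weak} and use \eqref{eq:null}:
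$$
(3r^2)'=-\E_t\big[\Phi_G(\sigma-\sigma_*)\cdot(I-G)z\big].
$$
The right-hand side is at most $\sqrt{2DW}$ in absolute value, and $Y'=\frac r2(3r^2)'$. Since $W\le C\eps^2\E_t|z|\le C\eps^2r$, we get $|(\sqrt Y)'|\le C\eps\sqrt D$, which we integrate over $J_n$.

(2) The difference equals $\int\varphi\,(F(t)-F(s))$, where $\varphi=p*F(t)+p(-\,\cdot)*F(s)$. This function satisfies $|\nabla\varphi-\nabla\varphi_*|^2\le C\|\nabla p\|_\infty\|\nabla^2p\|_\infty|z|$. Apply \eqref{eq:weak}, \eqref{eq:null} and the Cauchy--Schwarz inequality.
\end{proof}

The next three lemmas concern a fixed probability density $F$. We denote by $\Pi_Gp(z)$ the mean of $p$ over the orbit of $z$ under the rotations of the metric $G$.

\begin{lemma}[Almost invariance]\label{lem:ibp}
Let $\sqrt F\in H^1_{\rm loc}$ and $D_G(F)<\infty$.
\begin{enumerate}
\item Let $V\in C^1(\R^6;\R^3)$ be of the form $V=\Phi_G(z)X$ for $z\ne0$, with $\tn\cdot V$ bounded. Then
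\begin{equation}\label{eq:ibp}
\big|\E_F[\tn\cdot V]\big|^2\le2D_G(F)\,\E_F[V\cdot X].
\end{equation}
\item Let $p\in C^1(\R^3)$ with $|z||\nabla p|$ bounded. Then
\begin{equation}\label{eq:rot}
\big|\E_F[p-\Pi_Gp]\big|\le C\sqrt{D_G(F)}\ \sup_z|z|_G^{3/2}|p(z)| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta$ be a cutoff depending only on $|\xi|_G^2+|\xi_*|_G^2$. Then $\tn\zeta$ is parallel to $Gz$, so $V\cdot\tn\zeta=0$ by \eqref{eq:null}. Integration by parts gives $\E_F[\zeta\,\tn\cdot V]=-\E_F[\zeta\,\Phi_GX\cdot(\sigma-\sigma_*)]$. Use the Cauchy--Schwarz inequality and let $\zeta\uparrow1$.

(2) We may take $G=I$. For a unit vector $e$, apply (1) with $V=\psi\,e\times z$ and $X=|z|V$:
\begin{equation}\label{eq:ibp2}
\big|\E_F[(e\times z)\cdot\tn\psi]\big|^2\le2D_I(F)\,\E_F\big[|z|^3\psi^2\big].
\end{equation}
Let $O_\tau$ be the rotation about $e$ by the angle $\tau$. For $\psi=p(O_\tau z)$ we have $(e\times z)\cdot\tn\psi=2\partial_\tau\psi$. Integrating \eqref{eq:ibp2} over $\tau\le\pi$ bounds $|\E_F[p-p\circ O]|$ for every rotation $O$. It remains to average over $O$.
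\end{proof}

\begin{lemma}[Non-concentration]\label{lem:conc}
There is an absolute constant $C_0$ with the following property. If $F$ has mean zero, $\int|\xi|^2F=3r^2$, $R\ge1$ and
\begin{equation}\label{eq:Rcond}
R^5>C_0(1+r)^3e^{-8S(F)/3},
\end{equation}
then $\E_F[\one_{|z|<1/R}]\le5/8$.
\end{lemma}

\begin{proof}
Let $\nu$ be the density of $z$ and let $\mu=\E_F[\one_{|z|<1/R}]$. Since $\nu$ is an average of translates of $F$, we have $S(F)\le S(\nu)$. Let $\psi$ be the average of the uniform density on the ball of radius $1/R$ and the centered Gaussian with covariance $2r^2I$. Gibbs' inequality and $\E_F|z|^2=6r^2$ give
$$
S(F)\le-\int\nu\log\psi\le C-3\mu\log R+3(1-\mu)\log r .
$$
If $\mu>5/8$, this implies $S(F)\le C-\frac{15}8\log R+\frac98\log(1+r)$, which contradicts \eqref{eq:Rcond} for large $C_0$.
\end{proof}

\begin{lemma}[Fisher information and entropy]\label{lem:fisher}
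Assume $\langle\xi\rangle^{-3/2}\nabla\sqrt F\in L^2$, $\int|\xi|^2F\le6$, and $\E_F[\one_{|z|>\eta}]\ge1/4$ for some $\eta>0$. If $\Lambda^{-1}I\le G\le\Lambda I$, then
$$
\int\langle\xi\rangle^{-3}|\sigma|^2F\le C_\eta\big(1+D_G(F)\big)^3,\qquad
S(F)\ge-C_\eta-\frac92\log\big(1+D_G(F)\big).
$$
If $D_I(F)=0$, then $F$ is a Maxwellian.
\end{lemma}

\begin{proof}
A linear change of variables reduces the problem to $G=I$, at the price of factors depending on $\Lambda$ in the hypotheses. Write $D=D_I(F)$, and set
$$
\omega=e^{-|\xi|^2},\qquad m=\int\omega F,\qquad \bar\xi=\frac1m\int\xi\,\omega F,\qquad
\Sigma=\int(\xi-\bar\xi)\otimes(\xi-\bar\xi)\,\omega F .
$$
By Jensen's inequality $c\le m\le1$, so $|\bar\xi|\le C$. Choose coordinates in which $\Sigma$ is diagonal, with entries $\lambda_1\le\lambda_2\le\lambda_3$. We have $\E_F[z_i^2\omega\omega_*]=2m\lambda_i$. By the hypotheses and Chebyshev's inequality, the event $\{|z|>c\eta,\ |\xi|+|\xi_*|\le C\}$ has probability at least $1/8$. Hence $\lambda_3\ge c_\eta$.

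\emph{Step 1: the smallest eigenvalue.} Apply \eqref{eq:ibp2} with $e=e_2$ and $\psi=z_1z_3\,\omega\omega_*$. Here $(e_2\times z)\cdot\tn\psi=2(z_3^2-z_1^2)\omega\omega_*$, and $|z|^5\omega\omega_*$ is bounded. We obtain $(\lambda_3-\lambda_1)^2\le CD\lambda_1$. Considering separately the cases $\lambda_1\ge\lambda_3/2$ and $\lambda_1<\lambda_3/2$, we find
\begin{equation}\label{eq:lambda1}
\lambda_1\ge c_\eta(1+D)^{-1}.
\end{equation}

\emph{Step 2: multipliers.} Let $\mathcal R=z\times(\sigma-\sigma_*)$, so that $D=\frac12\E_F[|z|^{-3}|\mathcal R|^2]$. Let $\ell_i=(\xi_i-\bar\xi_i)\,\omega$. Then $\int\ell_iF=0$ and $\int\xi\,\ell_iF=\lambda_ie_i$. Integrating $\mathcal R$ against $\ell_i(\xi_*)F_*$, and integrating by parts in the term that contains $\sigma_*$, we get
\begin{equation}\label{eq:mult}
\lambda_i\,e_i\times\sigma(\xi)=\int(\xi-\xi_*)\times\nabla\ell_i(\xi_*)\,F_*\,d\xi_*-\int\mathcal R\,\ell_i(\xi_*)\,F_*\,d\xi_* .
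\end{equation}
The first integral is bounded by $C\langle\xi\rangle$. The square of the second is at most $C\langle\xi\rangle^3\int|z|^{-3}|\mathcal R|^2F_*\,d\xi_*$. Since $\sum_i|e_i\times\sigma|^2=2|\sigma|^2$, it follows that
$$
\lambda_1^2\int\langle\xi\rangle^{-3}|\sigma|^2F\le C(1+D).
$$
Together with \eqref{eq:lambda1}, this is the first estimate.

\emph{Step 3: entropy.} Sobolev's inequality for $\langle\xi\rangle^{-3/2}\sqrt F$ gives $\int\langle\xi\rangle^{-9}F^3\le C_\eta(1+D)^9$. By Jensen's inequality,
$$
2\int F\log F\le\log\int\langle\xi\rangle^{-9}F^3+9\int F\log\langle\xi\rangle\le C_\eta+9\log(1+D).
$$

Finally, if $D=0$, then \eqref{eq:mult} shows that $\nabla F=(N\xi+b)F$ for a matrix $N$ and a vector $b$. So $F$ is smooth, and it is positive by uniqueness for this equation along lines. Now $\mathcal R=0$ reads $z\times Nz=0$ for all $z$. Thus $N$ is scalar and $F$ is a Maxwellian.
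\end{proof}

\subsection{A lower bound for the dissipation}

We now use the motion of $G$. The test function below has mean zero on the spheres of one metric, and has a strictly negative mean on all spheres of a nearby metric. Set
$$
\phi(y)=\frac{|y|^2}{(1+|y|^2)^2}.
$$

\begin{lemma}[Two metrics]\label{lem:two}
There are absolute constants $h_0,c>0$ such that, for every symmetric traceless matrix $N$ with $0<|N|\le h_0$, the function
$$
p(y)=\frac{y\cdot Ny}{|N|\,(1+|y|^2)^2}
$$
satisfies $\Pi_Ip=0$ and $\Pi_{e^N}p\le-c|N|\phi$.
\end{lemma}

\begin{proof}
On the sphere $|y|^2=u$, the mean values of $y\cdot Ny$, $|Ny|^2$ and $(y\cdot Ny)^2$ are
\begin{equation}\label{eq:means}
0,\qquad \tfrac13u|N|^2,\qquad \tfrac2{15}u^2|N|^2 .
\end{equation}
This gives the first claim. For the second, $\Pi_{e^N}p(y')$ is the mean of $p(e^{-N/2}y)$ over the sphere $|y|^2=u$, where $u=y'\cdot e^Ny'$. With $\chi(u)=(1+u)^{-2}$, Taylor's formula gives
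$$
|N|\,p(e^{-N/2}y)=(y\cdot Ny)\chi(u)-|Ny|^2\chi(u)-(y\cdot Ny)^2\chi'(u)+O\big(|N|^3u\chi(u)\big).
$$
By \eqref{eq:means}, the mean of the three main terms is $-\frac13|N|^2u\,(\chi+\frac25u\chi')$, and
$$
\chi+\tfrac25u\chi'=\frac{1+u/5}{(1+u)^3}\ge\frac\chi5 .
$$
The error is absorbed if $h_0$ is small, and $u\chi(u)$ is comparable to $\phi(y')$.
\end{proof}

\begin{proposition}\label{prop:shell}
For every $n\ge0$, $t\in J_n$ and $R\ge1$,
\begin{equation}\label{eq:shell}
\E_t\big[\one_{1/R\le|z|\le R}\big]\le C_2\,\eps^{-1}R^{3/2}\sqrt{d_n}.
\end{equation}
Consequently, if $F(t)$ and $R$ satisfy \eqref{eq:Rcond}, then
\begin{equation}\label{eq:tail}
\E_t\big[\one_{|z|>R}\big]\ge\frac38-C_2\,\eps^{-1}R^{3/2}\sqrt{d_n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1/\Lambda]$ be a small constant. By \eqref{cond:G} and continuity, there are two times in $J_n$ at which the values of $G$ are at distance exactly $\kappa\eps$. Enclose them in subintervals of $J_n$ of length $l=\min\{T,\kappa/(4\Lambda)\}$. In these subintervals choose $t_1$ and $t_2$ with $\sqrt{F(t_i)}\in H^1_{\rm loc}$ and $D(t_i)\le d_n/l$. The matrices $G_i=G(t_i)$ satisfy $\kappa\eps/2\le|G_1-G_2|\le3\kappa\eps/2$. Hence
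$$
N:=\log\big(G_1^{-1/2}G_2G_1^{-1/2}\big)
$$
is symmetric and traceless, with $|N|$ comparable to $\kappa\eps$. We fix $\kappa=\kappa(\Lambda)$ so that $|N|\le h_0$.

For $a>0$ let $p_a(z)=p(G_1^{1/2}z/a)$, with $p$ from Lemma \ref{lem:two}. Then
$$
\Pi_{G_1}p_a=0,\qquad -\Pi_{G_2}p_a\ge c\,\eps\,\phi(z/a),\qquad
|z|^{3/2}|p_a|\le Ca^{3/2},\qquad \|\nabla p_a\|_\infty\|\nabla^2p_a\|_\infty\le Ca^{-3}.
$$
Using \eqref{eq:rot} at both times and \eqref{eq:slow} between them, we get
\begin{align*}
c\,\eps\,\E_{t_2}[\phi(z/a)]
&\le\E_{t_2}[p_a-\Pi_{G_2}p_a]+\big(\E_{t_1}[p_a]-\E_{t_2}[p_a]\big)-\E_{t_1}[p_a-\Pi_{G_1}p_a]\\
&\le C\big(a^{3/2}+a^{-3/2}\big)\sqrt{d_n}.
\end{align*}
By \eqref{eq:slow} applied to $\phi(z/a)$, the same bound holds with any $t\in J_n$ in place of $t_2$. Since $\phi(z/a)\ge4/25$ for $a\le|z|\le2a$, summing over dyadic $a\in[1/(2R),R]$ proves \eqref{eq:shell}. Lemma \ref{lem:conc} then gives \eqref{eq:tail}.
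\end{proof}

The next proposition shows that a window with little dissipation ends with an entropy close to the largest value that the energy allows.

\begin{proposition}\label{prop:quiet}
For every $K>0$ there are $\eta,c_K,Y_*>0$ such that the following holds. If $S(nT)\ge0$, $Y_n\ge Y_*$ and $k_n\le K$, then
\begin{equation}\label{eq:spread}
\tfrac12Y_n\le Y(t)\le2Y_n,\qquad \E_t\big[\one_{|z|>\eta r_n}\big]\ge\tfrac14\qquad\text{for all }t\in J_n,
\end{equation}
and $Z_{n+1}\ge c_KY_{n+1}$.
\end{proposition}

\begin{proof}
The bounds on $Y(t)$ follow from \eqref{eq:Yprime}, since $d_n\le K/Y_n$. Choose $\eta$ with $C_2\eta^{3/2}\sqrt K\le1/8$, and let $R=\eta r_n$. If $Y_*$ is large, then $R\ge1$ and \eqref{eq:Rcond} holds throughout $J_n$. As $\eps^{-1}R^{3/2}\sqrt{d_n}=\eta^{3/2}\sqrt{k_n}$, inequality \eqref{eq:tail} gives \eqref{eq:spread}.

Pick $s\in J_n$ with $D(s)\le d_n/T$, at which the weighted $H^1$ condition holds. The density $r_n^3F(s,r_n\cdot)$ satisfies the hypotheses of Lemma \ref{lem:fisher}, and by \eqref{eq:scaling} its dissipation is at most $K/T$. Therefore $S(s)-\log Y_n\ge-C_K$. We conclude using $Z_{n+1}\ge Z(s)$ and $Y_{n+1}\le2Y_n$.
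\end{proof}

\subsection{The heating law}

Both theorems will follow from an elementary lemma.

\begin{lemma}\label{lem:sequence}
Suppose that there are $a,b>0$ such that, for all large $n$,
\begin{equation}\label{eq:ab}
Z_{n+1}-Z_n\ge a,\qquad Y_{n+1}\le Y_ne^{d_n/2}+\frac b2 .
\end{equation}
Then
$$
\frac aT\le\liminf_{t\to\infty}\frac{Z(t)}t\le\limsup_{t\to\infty}\frac{Y(t)}t\le\frac{b^2}{aT}.
$$
\end{lemma}

\begin{proof}
The lower bound follows because $Z$ is monotone. By \eqref{eq:Zn} and \eqref{eq:ab},
$$
\frac{Y_{n+1}}{\sqrt{Z_{n+1}}}\le\frac{Y_n}{\sqrt{Z_n}}+\frac b{2\sqrt{Z_{n+1}}}.
$$
We sum this inequality and use $Z_n\ge(a-o(1))n$ and $Z_n\le Y_n$:
$$
\sqrt{Y_n}\le\frac{Y_n}{\sqrt{Z_n}}\le(b+o(1))\sqrt{n/a}.
$$
Finally, $d_n\le\log(Y_{n+1}/Z_n)$ is bounded, so \eqref{eq:Yprime} extends the upper bound to all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
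Existence is Proposition \ref{prop:exist}. We prove \eqref{eq:law} in four steps.

\emph{Step 1: the entropy diverges.} Let $R=M(1+r_n)$, where $M\ge7$ is so large, in terms of $S(0)$, that \eqref{eq:Rcond} holds at $t=nT$ for every $n$. Chebyshev's inequality gives $\E_{nT}[\one_{|z|>R}]\le6/49<1/8$. So \eqref{eq:tail} yields
\begin{equation}\label{eq:dlow}
d_n\ge\frac{\eps^2}{16C_2^2R^3}\ge\frac{c_M\eps^2}{1+Y_n}.
\end{equation}
If $\sum d_n$ were finite, \eqref{eq:Yprime} and the Cauchy--Schwarz inequality would give $Y_n=O(n)$. Then \eqref{eq:dlow} would make the series diverge. Hence $\sum d_n=\infty$, and $S$, $Z$ and $Y$ tend to infinity.

\emph{Step 2: a lower bound independent of the datum.} For large $n$, condition \eqref{eq:Rcond} holds at $t=nT$ with $R=7r_n$. The first inequality in \eqref{eq:dlow} is then valid for this $R$, and gives
\begin{equation}\label{eq:klow}
k_n\ge c_1 .
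\end{equation}

\emph{Step 3: entropy and energy are comparable.} Let $K_0=16C_1^2$. If $k_n>K_0$, then \eqref{eq:Yprime} gives
$$
\sqrt{Y_{n+1}}\le\sqrt{Y_n}\,\Big(1+\frac{C_1d_n}{\sqrt{k_n}}\Big)\le\sqrt{Y_n}\,\Big(1+\frac{d_n}4\Big),
$$
and hence
\begin{equation}\label{eq:loud}
Y_{n+1}\le Y_ne^{d_n/2},\qquad \frac{Z_{n+1}}{Y_{n+1}}\ge\frac{Z_n}{Y_n}\,e^{d_n/2}.
\end{equation}
Since $Z\le Y$ and $\sum d_n=\infty$, this cannot happen for all large $n$. Thus $k_n\le K_0$ infinitely often. At the end of each late window of this kind, Proposition \ref{prop:quiet} gives $Z/Y\ge c_2:=c_{K_0}$. Across the other windows, \eqref{eq:loud} shows that $Z/Y$ does not decrease. Therefore
\begin{equation}\label{eq:comparable}
Z_n\ge c_2Y_n\qquad\text{for all large }n .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:Zn}, \eqref{eq:comparable} and \eqref{eq:klow}, for large $n$,
\begin{equation}\label{eq:Zincr}
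Z_{n+1}-Z_n\ge Z_nd_n\ge c_2k_n\eps^2\ge c_1c_2\eps^2 .
\end{equation}
If $k_n\le K_0$ and $n$ is large, then $d_n\le1$, and \eqref{eq:Yprime} gives
$$
Y_{n+1}\le Y_n+2C_1\eps^2\sqrt{K_0}+C_1^2\eps^2 .
$$
If $k_n>K_0$, we have \eqref{eq:loud}. So \eqref{eq:ab} holds with $a=c_1c_2\eps^2$ and $b=C\eps^2$. Lemma \ref{lem:sequence} and the inequalities $Z\le\theta^{3/2}/\rho\le\Lambda^{3/2}Y$ give \eqref{eq:law}.
\end{proof}

\section{The heating rate for small deformations}\label{sec:sharp}

We now take $G(t)=\exp(\eps H(t))$ as in Theorem \ref{thm:sharp}. Condition \eqref{cond:G} holds for all $0<\eps\le1$ with the same $\Lambda$ and $T$, so the constants of Section \ref{sec:heating} do not depend on $\eps$. Our aim is to obtain \eqref{eq:ab} with both $a$ and $b$ close to $\alpha T\eps^2$. Only the windows with bounded $k_n$ require work.

\begin{proposition}\label{prop:sharp}
For all $K,\delta>0$ there are $\eps_*,Y_*>0$ such that the following holds. If $\eps\le\eps_*$, $S(nT)\ge0$, $Y_n\ge Y_*$ and $k_n\le K$, then
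\begin{equation}\label{eq:window}
Z_{n+1}d_n\ge(1-\delta)\,\alpha T\eps^2,\qquad
|Y_{n+1}-Y_n|\le(1+\delta)\,\eps\sqrt{\alpha T\,Y_nd_n}.
\end{equation}
\end{proposition}

\begin{proof}
Consider any sequence of solutions and windows, indexed by $j$, with $S(nT)\ge0$, $k_n\le K$, $\eps\to0$ and $Y_n\to\infty$. It suffices to show that \eqref{eq:window} holds along a subsequence. We keep the index $j$ only on the rescaled quantities
$$
F_j(t,\xi)=r_n^3F(nT+t,r_n\xi),\qquad D_j(t)=D_{G(t)}(F_j(t)),\qquad 0\le t\le T .
$$
By \eqref{eq:scaling}, $\int_0^TD_j=\eps^2k_n$. By \eqref{eq:Yprime}, the energy of $F_j(t)$ tends to $3$ uniformly in $t$. For each $p\in C_c^2(\R^3)$, inequality \eqref{eq:slow} gives
\begin{equation}\label{eq:frozen}
\sup_{s,t}\big|\E_{F_j(t)}[p]-\E_{F_j(s)}[p]\big|\le C_p\,r_n^{-3/2}\sqrt{d_n}\le\frac{C_p\sqrt K\,\eps}{Y_n}=o(\eps).
\end{equation}

\emph{Step 1: the limit is a Maxwellian.} Choose $s_j$ with $D_j(s_j)\le K\eps^2/T$, at which the weighted $H^1$ condition holds. By \eqref{eq:spread}, Lemma \ref{lem:fisher} applies to $F_j(s_j)$ with constants independent of $j$. By Lemma \ref{lem:compact}, a subsequence converges in $L^1$ to a density with $D_I=0$, and the entropies converge. The limit is a centered Maxwellian, of some temperature $\vartheta\in(0,1]$. Hence
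\begin{equation}\label{eq:Zlimit}
Z_{n+1}\ge Z(nT+s_j)=\big(\vartheta^{3/2}+o(1)\big)Y_n .
\end{equation}
Let $\E$ denote the expectation for a centered Gaussian vector $z$ with covariance $2\vartheta I$. By \eqref{eq:frozen} and the energy bound, $\E_{F_j(t)}[p]\to\E[p]$ uniformly in $t$, for every continuous $p(z)$ of at most linear growth. We write $\|H\|^2=\int_0^T|H|^2dt$ and note that
\begin{equation}\label{eq:alpha}
\E|z|=4\sqrt{\vartheta/\pi},\qquad \tfrac1{10}\|H\|^2\,\E|z|=\alpha T\sqrt\vartheta .
\end{equation}

\emph{Step 2: entropy production.} Fix $\chi\in C_c^\infty((0,\infty))$ with $\chi\ge0$ and $\chi\not\equiv0$. Let $u=|z|_G^2$, and apply \eqref{eq:ibp} to $F_j(t)$ with
$$
X=\chi(u)u^{3/2}Hz,\qquad V=\Phi_GX=\chi(u)\big(u\,G^{-1}Hz-(z\cdot Hz)z\big).
$$
Since $V\cdot Gz=0$, the factor $\chi(u)$ is not differentiated in the divergence, and
$$
\tn\cdot V=-2\chi(u)\big(3\,z\cdot Hz-u\tr(G^{-1}H)\big).
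$$
Set $\mathcal A_j(t)=-\frac12\E_{F_j(t)}[\tn\cdot V]$ and $\mathcal B_j(t)=\E_{F_j(t)}[V\cdot X]$. Then $\mathcal A_j^2\le\frac12D_j\mathcal B_j$ for a.e.\ $t$, and so
\begin{equation}\label{eq:CS}
\Big(\frac1\eps\int_0^T\mathcal A_j\Big)^2\le\frac{k_n}2\int_0^T\mathcal B_j .
\end{equation}
We have $u=|z|^2+\eps\,z\cdot Hz+O(\eps^2|z|^2)$ and $\tr(G^{-1}H)=-\eps|H|^2+O(\eps^2)$. Therefore, with $\chi$ and $\chi'$ from now on evaluated at $|z|^2$,
$$
\mathcal A_j=3\,\E_{F_j(t)}[\chi\,z\cdot Hz]+\eps\,\E_{F_j(t)}\big[3\chi'\,(z\cdot Hz)^2+\chi\,|z|^2|H|^2\big]+O(\eps^2).
$$
The time integral of the first term is $o(\eps)$, by \eqref{eq:frozen} and because $H$ has mean zero. For the second term we use \eqref{eq:means}, and then integrate by parts against the density of $|z|^2$, which is proportional to $\sqrt u\,e^{-u/(4\vartheta)}$:
$$
\frac1\eps\int_0^T\mathcal A_j\to\|H\|^2\,\E\big[|z|^2\chi+\tfrac25|z|^4\chi'\big]=\frac{\|H\|^2}{10\vartheta}\,\E\big[|z|^4\chi\big].
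$$
In the same way, $\int_0^T\mathcal B_j\to\frac15\|H\|^2\,\E[|z|^7\chi^2]$. We insert both limits in \eqref{eq:CS} and let $\chi(u)$ increase to $u^{-3/2}$. By \eqref{eq:alpha},
$$
\liminf k_n\ge\frac{\|H\|^2\,\E|z|}{10\vartheta^2}=\alpha T\vartheta^{-3/2}.
$$
Combined with \eqref{eq:Zlimit}, this gives $Z_{n+1}d_n\ge(\alpha T-o(1))\eps^2$.

\emph{Step 3: energy gain.} The integrand of $W$ in Lemma \ref{lem:speed} is
$$
\Phi_G(I-G)z\cdot(I-G)z=\eps^2\,\frac{|z|^2|Hz|^2-(z\cdot Hz)^2}{|z|^3}+O(\eps^3|z|),
$$
which is homogeneous of degree one in $z$. By Step 1, \eqref{eq:means} and \eqref{eq:alpha},
$$
\int_{J_n}W=\eps^2r_n\Big(\tfrac15\|H\|^2\,\E|z|+o(1)\Big)\le\big(2\alpha T+o(1)\big)\eps^2r_n .
$$
Since $r(t)=(1+o(1))r_n$ on $J_n$, integrating the first inequality in \eqref{eq:Yprime} gives
$$
|Y_{n+1}-Y_n|\le(1+o(1))\,r_n\Big(\frac{d_n}2\int_{J_n}W\Big)^{1/2}\le(1+o(1))\,\eps\sqrt{\alpha T\,Y_nd_n}.\qedhere
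$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $0<\delta<1$. Fix $K\ge K_0$ with $c_2K\ge\alpha T$, and let $\eps\le\eps_*(K,\delta)$. Take any entropy solution and any sufficiently large $n$.

If $k_n>K$, then \eqref{eq:Zincr} and \eqref{eq:loud} give
$$
Z_{n+1}-Z_n\ge\alpha T\eps^2,\qquad Y_{n+1}\le Y_ne^{d_n/2}.
$$
If $k_n\le K$, then $d_n\le K/Y_n$ is small and Proposition \ref{prop:sharp} applies. Using \eqref{eq:Zn} and Young's inequality, we obtain
\begin{align*}
Z_{n+1}-Z_n&\ge Z_{n+1}\big(1-e^{-d_n}\big)\ge(1-\delta)^2\alpha T\eps^2,\\
Y_{n+1}&\le Y_n\Big(1+\frac{d_n}2\Big)+\frac12(1+\delta)^2\alpha T\eps^2 .
\end{align*}
So \eqref{eq:ab} holds with $a=(1-\delta)^2\alpha T\eps^2$ and $b=(1+\delta)^2\alpha T\eps^2$. By Lemma \ref{lem:sequence},
$$
(1-\delta)^2\alpha\eps^2\le\liminf_{t\to\infty}\frac{Z(t)}t\le\limsup_{t\to\infty}\frac{Y(t)}t\le\frac{(1+\delta)^4}{(1-\delta)^2}\,\alpha\eps^2 .
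$$
Finally, $Z\le\theta^{3/2}/\rho\le(1+C\eps)Y$ by \eqref{eq:theta}. Renaming $\delta$ and decreasing $\eps_*$ proves \eqref{eq:sharp}.
\end{proof}

\appendix

\section{Examples of bounded deformations}\label{sec:examples}

We first give a criterion in terms of $L$. Suppose that $L$ is periodic with period $\tau$, that $G$ is bounded, and that $L+L^{\mathsf T}$ is not a multiple of $I$ at some time. Then \eqref{cond:G} holds with $\eps=1$ and $T=2\tau$.

Indeed, let $\hat P=P/(\det P)^{1/3}$, and let $L^\circ$ be the traceless part of $L$. Both $\hat P$ and $\hat P^{-1}$ are bounded, and $G'=-\hat P^{\mathsf T}(L^\circ+L^{\circ\mathsf T})\hat P$. So $G$ is Lipschitz and is not constant on $[0,\tau]$. With $M=\hat P(0)^{-1}\hat P(\tau)$ we have $G(t+n\tau)=(M^n)^{\mathsf T}G(t)M^n$, and the matrices $M^{\pm n}$ are bounded. Hence the oscillation of $G$ on $[n\tau,(n+1)\tau]$ is bounded below uniformly in $n$.

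\begin{itemize}
\item \emph{Shearing sheet.} In a frame that rotates with angular velocity $\Omega$, in a disc with shear parameter $0<q<2$, the local equations of motion correspond to
$$
A=2q\Omega^2\,e_1\otimes e_1,\qquad Bv=2\Omega\,(v_2,-v_1,0),\qquad Ux=(0,-q\Omega x_1,0).
$$
Keplerian rotation has $q=3/2$. The characteristics $\dot w_1=2\Omega w_2$, $\dot w_2=-(2-q)\Omega w_1$, $\dot w_3=0$ are periodic, and $\rho$ is constant. By Theorem \ref{thm:main}, the velocity dispersion satisfies $\sqrt\theta\asymp(\rho t)^{1/3}$, which is the exponent of \cite{SS}. This model has no vertical gravity. In a stratified disc the density decreases as the disc heats up, and the expected exponent is $1/4$ \cite{Lacey}; we do not treat that case.

\item \emph{Magnetic pumping.} Let $U=(a'/a)\diag(1,1,0)$, with $a>0$ periodic and not constant. Let $B$ generate rotations about $e_3$, and let $A$ be given by \eqref{eq:ansatz}. The rotations do not affect the metric, which is $G=\diag(a^{-2/3},a^{-2/3},a^{4/3})$. If $a^{-2}=\exp(\eps\cos\omega t)$, then
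$$
H=\tfrac13\cos(\omega t)\diag(1,1,-2),\qquad \alpha=\frac2{15\sqrt\pi}.
$$
The Landau operator relaxes a small anisotropy of a Gaussian at the rate $\nu=4\rho/(5\sqrt\pi\,\theta^{3/2})$. In these terms, \eqref{eq:sharp} is the integrated form of $\dot\theta/\theta=\eps^2\nu/9$, up to the reversible oscillation of $\theta$ with $\rho$. This is the rate predicted by the two-temperature model \cite{Berger} when $\nu\ll\omega$.

\item \emph{Plasma oscillations.} Let $a=1+\beta\cos t$ with $0<\beta<1$, and take
$$
U=\frac{a'}a\,e_1\otimes e_1,\qquad A=\frac{a''}a\,e_1\otimes e_1,\qquad B=0,\qquad \rho=\frac1a .
$$
The force $Ax$ is a gradient with divergence $\rho-1$. Thus $f$ solves the autonomous Vlasov--Poisson--Landau system with a uniform neutralizing background, and its bulk motion is one of Dawson's oscillations \cite{Dawson}. By Theorem \ref{thm:main}, $\theta\asymp t^{2/3}$. The heat is drawn from the infinite energy of the oscillation.
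\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Deformation} & \textbf{Metric $G$} & \textbf{Behavior of $\theta^{3/2}/\rho$}\\
\hline
Rotation, isotropic compression & constant & constant\\
Shearing sheet, $0<q<2$ & periodic & $\asymp t$\\
Magnetic pumping, amplitude $\eps\to0$ & periodic & $\big(\frac{2}{15\sqrt\pi}+o(1)\big)\eps^2t$\\
Plasma oscillation & periodic & $\asymp t$\\
\hline
\end{tabular}
\caption{Long-time behavior of all entropy solutions in the examples.}
\end{table}

\begin{thebibliography}{99}

\bibitem{Berger} J.~M. Berger, W.~A. Newcomb, J.~M. Dawson, E.~A. Frieman, R.~M. Kulsrud and A.~Lenard. Heating of a confined plasma by oscillating electromagnetic fields. \emph{Phys. Fluids} 1, 1958.

\bibitem{BNV} A.~Bobylev, A.~Nota and J.~J.~L. Vel\'azquez. Self-similar asymptotics for a modified Maxwell--Boltzmann equation in systems subject to deformations. \emph{Comm. Math. Phys.} 380, 2020.

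\bibitem{CGN} F.-U. Caja-Lopez, M.~P. Gualdani and A.~Nota. The Landau equation: Well-posedness and singularities of homoenergetic solutions. arXiv:2611.05236, 2026.

\bibitem{CDH} K.~Carrapatoso, L.~Desvillettes and L.~He. Estimates for the large time behavior of the Landau equation in the Coulomb case. \emph{Arch. Ration. Mech. Anal.} 224, 2017.

\bibitem{Cercignani} C.~Cercignani. Existence of homoenergetic affine flows for the Boltzmann equation. \emph{Arch. Ration. Mech. Anal.} 105, 1989.

\bibitem{Dawson} J.~M. Dawson. Nonlinear electron oscillations in a cold plasma. \emph{Phys. Rev.} 113, 1959.

\bibitem{Des} L.~Desvillettes. Entropy dissipation estimates for the Landau equation in the Coulomb case and applications. \emph{J. Funct. Anal.} 269, 2015.

\bibitem{DV} L.~Desvillettes and C.~Villani. On the spatially homogeneous Landau equation for hard potentials. II. $H$-theorem and applications. \emph{Comm. Partial Differential Equations} 25, 2000.

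\bibitem{DL} R.~Duan and S.~Liu. The Boltzmann equation for uniform shear flow. \emph{Arch. Ration. Mech. Anal.} 242, 2021.

\bibitem{Galkin} V.~S. Galkin. On a class of solutions of Grad's moment equations. \emph{J. Appl. Math. Mech.} 22, 1958.

\bibitem{GMRT} D.~Gu\'ery-Odelin, J.~G. Muga, M.~J. Ruiz-Montero and E.~Trizac. Exact non-equilibrium solutions of the Boltzmann equation under a time-dependent external force. arXiv:1404.0502, 2014.

\bibitem{GS} N.~Guillen and L.~Silvestre. The Landau equation does not blow up. \emph{Acta Math.} 234, 2025. arXiv:2311.09420.

\bibitem{HPB} P.~Hornung, R.~Pellat and P.~Barge. Thermal velocity equilibrium in the protoplanetary cloud. \emph{Icarus} 64, 1985.

\bibitem{JNV1} R.~D. James, A.~Nota and J.~J.~L. Vel\'azquez. Self-similar profiles for homoenergetic solutions of the Boltzmann equation: particle velocity distribution and entropy. \emph{Arch. Ration. Mech. Anal.} 231, 2019.

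\bibitem{JNV3} R.~D. James, A.~Nota and J.~J.~L. Vel\'azquez. Long time asymptotics for homoenergetic solutions of the Boltzmann equation. Hyperbolic-dominated case. \emph{Nonlinearity} 33, 2020.

\bibitem{Kepka} B.~Kepka. Longtime behavior for homoenergetic solutions in the collision dominated regime for hard potentials. arXiv:2202.09074, 2022.

\bibitem{Lacey} C.~G. Lacey. The influence of massive gas clouds on stellar velocity dispersions in galactic discs. \emph{Mon. Not. R. Astron. Soc.} 208, 1984.

\bibitem{MNV} N.~Miele, A.~Nota and J.~J.~L. Vel\'azquez. Asymptotic velocity profiles for homoenergetic Rayleigh--Boltzmann flows under dominant shear. arXiv:2506.15449, 2025.

\bibitem{Nikolskii} A.~A. Nikol'skii. The three-dimensional expansion-contraction of a rarefied gas with power-law interaction functions. \emph{Dokl. Akad. Nauk SSSR} 151, 1963.

\bibitem{NV} A.~Nota and J.~J.~L. Vel\'azquez. Non Maxwellian long-time asymptotics for homoenergetic Boltzmann flows under strong shear. arXiv:2605.27695, 2026.

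\bibitem{SS} L.~Spitzer and M.~Schwarzschild. The possible influence of interstellar clouds on stellar velocities. II. \emph{Astrophys. J.} 118, 1953.

\bibitem{SW} G.~R. Stewart and G.~W. Wetherill. Evolution of planetesimal velocities. \emph{Icarus} 74, 1988.

\bibitem{Truesdell} C.~Truesdell. On the pressures and the flux of energy in a gas according to Maxwell's kinetic theory, II. \emph{J. Rational Mech. Anal.} 5, 1956.

\bibitem{Villani} C.~Villani. On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations. \emph{Arch. Ration. Mech. Anal.} 143, 1998.

\end{thebibliography}

\end{document}
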